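\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{definition}[thrm]{Definition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}

\title{On virtual retractions of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a finitely generated group is hyperbolic relative to virtually abelian subgroups and has a cocompactly cubulated subgroup of finite index, then its virtual retracts are exactly its finitely generated undistorted subgroups. Torsion is allowed. As a consequence we prove Minasyan's conjecture that finite index supergroups of limit groups have property (LR), and we prove his analogous conjecture on hyperbolic groups in the virtually cubulated case. In particular, one-relator groups with torsion have (LR), and lattices in $\Isom(\mathbb{H}^3)$ virtually retract onto all of their geometrically finite subgroups.
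\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subgroup $H$ of a group $G$ is a \emph{retract} if some homomorphism $G \to H$ fixes $H$ pointwise. It is a \emph{virtual retract} if it is a retract of a finite index subgroup of $G$. The group $G$ has \emph{property} (LR) if all of its finitely generated subgroups are virtual retracts. We call a group \emph{cubulated} if it acts geometrically, that is, properly and cocompactly, on a CAT(0) cube complex.

A \emph{finite index supergroup} of $G$ is a group in which $G$ has finite index. This paper is about what happens to virtual retractions when we pass to such a group.

\subsection{Motivation}
A virtual retract of a residually finite group is closed in the profinite topology, and the topology it inherits is its own profinite topology. Thus (LR), which was named by Long and Reid \cite{LR}, strengthens subgroup separability. It holds for free groups (Hall \cite{Hall}), surface groups (Scott \cite{Scott}) and limit groups (Wilton \cite{Wilton}). The fundamental group of a compact special cube complex virtually retracts onto its quasiconvex subgroups if it is hyperbolic (Haglund and Wise \cite{HW}). It virtually retracts onto its relatively quasiconvex subgroups if it is hyperbolic relative to abelian subgroups (Chesebro, DeBlois and Wilton \cite{CDW}).

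Subgroup separability passes to finite index supergroups, but Minasyan \cite{Min21} showed that (LR) does not. Suppose that $G_0$ is a normal subgroup of finite index in $G$ to which one of the theorems above applies, and let $H \leq G$. One obtains a virtual retraction onto $H \cap G_0$. To retract onto $H$ itself, one needs a retraction that respects conjugation by $H$, and there may be none (see Remark \ref{example}). Even for virtually free groups, (LR) was posed as a question in \cite{Min21} and established only recently, by Minasyan \cite{Min26}. That paper puts forward two conjectures.

\begin{conjA}
Property \textup{(LR)} passes from a hyperbolic group to all of its finite index supergroups.
\end{conjA}

\begin{conjB}
Every finite index supergroup of a limit group has \textup{(LR)}.
\end{conjB}

Our approach has a parallel in Ferov's work on conjugacy separability of graph products \cite{Ferov}. There a graph product is split as a \emph{special amalgam} $A \ast_H (H \times C)$, and the canonical retractions are used to move questions about the profinite topology between the amalgam and its factors. Here we enlarge a given group by special amalgams, twisted by an action of $H$ on $C$, until it becomes cubulated. We enlarge a given subgroup in the same way until it becomes convex. The problem can then be solved by means of a graph product, and the canonical retractions carry the solution back.

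\subsection{Statement of the results}
Let $\X$ be the class of finitely generated groups that are hyperbolic relative to a finite, possibly empty, family of virtually abelian subgroups, and that have a cubulated subgroup of finite index.

\begin{thrm}\label{main}
Let $G \in \X$ and let $H \leq G$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is a virtual retract of $G$;
\item[(ii)] $H$ is finitely generated and undistorted in $G$;
\item[(iii)] $H$ is relatively quasiconvex in $G$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{main_LR}
If $G \in \X$ has \textup{(LR)}, then so does every finite index supergroup of $G$. In particular, Conjecture B is true, and Conjecture A is true for virtually cubulated hyperbolic groups.
\end{thrm}

We do not prove Conjecture A in full, because we do not know whether every hyperbolic group with (LR) is virtually cubulated. The case we prove does give the application to one-relator groups with torsion anticipated in \cite{Min26}; see Corollary \ref{onerelator}.

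A group in $\X$ need not be cubulated, as the $(3,3,3)$ triangle group shows. The main step in the proof of Theorem \ref{main} removes this obstacle.

\begin{thrm}\label{main_cubulation}
Every $G \in \X$ is a retract of a finitely generated cubulated group $G^*$ that is hyperbolic relative to virtually abelian subgroups.
\end{thrm}

Two extreme cases of Theorem \ref{main_cubulation} were known. If $G$ is hyperbolic then one can take $G^* = G$ (Wise \cite[Chapter 7]{Wise}), and crystallographic groups were treated by Hagen \cite{Hagen}.

\section{Virtual retracts and special amalgams}

\subsection{Basic properties}
We will use the following observations repeatedly.

\begin{lemma}\label{basic}
Let $H \leq L \leq G$ be groups.
\begin{enumerate}
\item[(i)] If $H$ is a virtual retract of $G$, then it is a virtual retract of $L$.
\item[(ii)] If $H$ is a retract of $L$ and $L$ is a virtual retract of $G$, then $H$ is a virtual retract of $G$.
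\item[(iii)] If $G$ is finitely generated, then its virtual retracts are finitely generated and undistorted.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) restrict the retraction, and for (ii) compose the two retractions. For (iii), a finite index subgroup is finitely generated and undistorted, and a homomorphism between finitely generated groups is Lipschitz.
\end{proof}

\begin{lemma}\label{biset}
Let $H \leq G$. Suppose that a set $\Omega$ carries a left action of $H$ and a right action of $G$ which commute, and that $H$ acts freely with finitely many orbits. If there is $\omega \in \Omega$ with $h\omega = \omega h$ for all $h \in H$, then $H$ is a virtual retract of $G$.
\end{lemma}
\begin{proof}
The stabiliser $L$ of the point $H\omega$ of the finite $G$-set $H \backslash \Omega$ has finite index and contains $H$. For $g \in L$ there is a unique $\rho(g) \in H$ with $\omega g = \rho(g)\omega$. Since $\omega g g' = \rho(g)\omega g' = \rho(g)\rho(g')\omega$, the map $\rho$ is a homomorphism. It fixes $H$ pointwise.
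\end{proof}

Relative hyperbolicity cannot be dropped from our results.

\begin{remark}\label{example}
Let $G = (F_2 \times F_2) \rtimes \langle \sigma \rangle$, where $F_2$ is free of rank two and the involution $\sigma$ swaps the factors. Let $D$ be the diagonal, a retract of $F_2 \times F_2$. Then $G$ is cubulated, but $D \times \langle \sigma \rangle$ is not a virtual retract of $G$.
\end{remark}
\begin{proof}
The group $G$ acts geometrically on a product of two trees. A virtual retraction would give a homomorphism $r$ from a finite index subgroup of $G$ to $F_2$ with $r(\sigma) = 1$ and $r(x,x) = x$. Choose $U \leq F_2$ of finite index such that $r$ is defined on $U \times U$. For $x,y \in U$ we have $r(x,1) = r(1,x)$, so $r(x,1)$ and $r(y,1)$ commute. As $x = r(x,1)^2$, the group $U$ is abelian, which is false.
\end{proof}

\subsection{Special amalgams}
\begin{definition}
Let $Q \leq A$ be groups and let $\Lambda$ be a group on which $Q$ acts. The \emph{special amalgam} of $A$ and $\Lambda$ over $Q$ is $A \star_Q \Lambda = A \ast_Q (\Lambda \rtimes Q)$.
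\end{definition}

For the trivial action this is the construction used in \cite{Ferov}. For any action, killing $\Lambda$ defines the \emph{canonical retraction} $A \star_Q \Lambda \to A$. Our groups $\Lambda$ will come from the next lemma, which is a form of property (LR) for virtually abelian groups (compare \cite{Min21}).

\begin{lemma}\label{abelian}
Let $P$ be a finitely generated virtually abelian group, let $Q \leq P$ and let $\Phi \subseteq P \setminus Q$ be finite. Then $P$ has a finite index subgroup of the form $\Lambda \rtimes Q$ which is disjoint from $\Phi$.
\end{lemma}
\begin{proof}
Let $A$ be a free abelian normal subgroup of finite index in $P$. The group $Q$ acts on $A \otimes \mathbb{Q}$ through a finite quotient, so $(Q \cap A) \otimes \mathbb{Q}$ has a $Q$-invariant complement $V$ by Maschke's theorem. Put $\Lambda_0 = V \cap A$. For every $k \geq 1$ the subgroup $k\Lambda_0$ is normalised by $Q$ and meets $Q$ trivially, and $k\Lambda_0 \rtimes Q$ has finite index in $P$. An element of $\Lambda_0 \rtimes Q$ outside $Q$ lies in $k\Lambda_0 \rtimes Q$ for only finitely many $k$. Take $\Lambda = k\Lambda_0$ with $k$ large.
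\end{proof}

\section{Cube complexes and graph products}

We identify a CAT(0) cube complex with its vertex set, equipped with the path metric $d$ of the $1$-skeleton. We write $m(x,y,z)$ for the median. The following facts are standard; see \cite{Chepoi, Haglund, Wise}.
\begin{itemize}
\item[(m1)] The median lies on a geodesic between any two of $x,y,z$, and it is $1$-Lipschitz in each variable. It belongs to a halfspace if and only if at least two of $x,y,z$ do.
\item[(m2)] Halfspaces are convex. A vertex outside a convex subcomplex $Y$ lies in a halfspace disjoint from $Y$.
\item[(m3)] Each vertex has a unique nearest vertex in $Y$, its \emph{gate}, and the gate map preserves medians.
\item[(m4)] Every median graph is the $1$-skeleton of a CAT(0) cube complex.
\end{itemize}

\subsection{Median closures}
For a set $S$ of vertices put $J(S) = \{m(x,y,z) \mid x,y,z \in S\}$, so that $S \subseteq J(S)$. We call $S$ \emph{connected} if it spans a connected subgraph. Versions of the next lemma appear in Fioravanti's work \cite{Fioravanti}. The induction in the proof goes back to Baker and Pixley \cite{BP}.

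\begin{lemma}\label{closure}
Let $Z$ be a CAT(0) cube complex whose vertices have degree at most $\Delta$, let $S \subseteq Z$ be non-empty and connected, and let $M = J^{\Delta}(S)$. Then $M$ spans a median graph which is isometrically embedded in $Z$.
\end{lemma}
\begin{proof}
Let $M'$ be the set of vertices $x$ such that any two halfspaces containing $x$, distinct or not, have a common point in $S$. If $m(x,y,z)$ lies in two halfspaces, then by (m1) one of $x,y,z$ lies in both. Hence $M'$ is closed under medians. It contains $S$, so $M \subseteq M'$.

Conversely, let $x \in M'$. We claim that any $k \geq 2$ halfspaces containing $x$ have a common point in $J^{k-2}(S)$. For $k = 2$ this is the definition of $M'$. For $k \geq 3$, induction gives $z_1,z_2,z_3 \in J^{k-3}(S)$ such that $z_j$ lies in all of the halfspaces except possibly the $j$-th. Then $m(z_1,z_2,z_3)$ lies in all of them. Apply the claim to the halfspaces that contain $x$ and are dual to edges at $x$. There are at most $\Delta$ of these and their intersection is $\{x\}$, so $x \in M$. Thus $M = M'$ is closed under medians.

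If $x$ moves to $y$ along a path in $S$, then $m(x,y,z)$ moves to $y$ along a path in $J(S)$. So $J$ preserves connectedness, and $M$ is connected. Given distinct $x,y \in M$, apply $m(x,y,\cdot)$ to a path in $M$ from $x$ to $y$. The first vertex of the new path other than $x$ is a neighbour of $x$ in $M$ that is closer to $y$. By induction $M$ contains a geodesic of $Z$ from $x$ to $y$. Being isometrically embedded and closed under medians, $M$ spans a median graph.
\end{proof}

\subsection{Retractions onto convex subgroups}
Let $G$ act geometrically on a CAT(0) cube complex $X$. The action is \emph{virtually special} if a finite index subgroup acts freely with special quotient, in the sense of \cite{HW}. In that case there is a finite index subgroup $G_1$ which acts freely and satisfies the two conditions below. Here the \emph{label} of an edge is the $G_1$-orbit of its dual hyperplane.
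\begin{itemize}
\item[(s1)] Distinct edges at a vertex have distinct labels.
\item[(s2)] If the labels of two edges at a vertex contain a pair of crossing hyperplanes, then these edges span a square.
\end{itemize}
Indeed, (s2) says that hyperplanes of the quotient do not inter-osculate. Condition (s1) says that they neither self-intersect nor self-osculate, directly or indirectly, which holds in a finite cover of any compact special complex \cite[Section 3]{HW}. Both conditions pass to finite index subgroups, so we may take $G_1$ to be normal in $G$.

For subgroups of $G_1$, the next theorem is the canonical complet\-ion and retraction of Haglund and Wise \cite{HW}; see also \cite{Haglund}. The proof follows Shepherd's description of it by imitators \cite{Shepherd}, and we add a coordinate that records the position in $G/G_1$.

\begin{thrm}\label{convex}
Let $G$ act geometrically and virtually specially on a CAT(0) cube complex $X$. If $H \leq G$ acts cocompactly on a non-empty convex subcomplex $Y$, then $H$ is a virtual retract of $G$.
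\end{thrm}
\begin{proof}
Let $G_1$ be as above, put $F = G/G_1$, and write $\bar g$ for the image of $g$ in $F$. Let $\Gamma$ be the graph whose vertices are the labels, two labels being adjacent if they contain a pair of crossing hyperplanes. By (s1) it has no loops. Let $W$ be the graph product over $\Gamma$ of groups of order two, generated by the labels. The group $F$ acts on $\Gamma$ and hence on $W$.

Fix a vertex $o \in Y$. For $g \in G$, let $c(g) \in W$ be the product of the labels along an edge path from $o$ to $go$. Backtracks and boundaries of squares give relations of $W$, and $X$ is simply connected, so $c(g)$ is well defined. Moreover
\begin{equation}\label{cocycle}
c(gg') = c(g)\,\bar g(c(g')).
\end{equation}

For a vertex $y \in Y$ and a label $s$, let $y \cdot s$ be the other end of the edge of $Y$ at $y$ labelled $s$. If there is no such edge, put $y \cdot s = y$. By (s1) this defines an involution of the vertex set of $Y$. Let $s,t$ be adjacent, and consider a component of the subgraph of $Y$ formed by all vertices and by the edges labelled $s$ or $t$. If one of its vertices meets both labels, then it is the boundary of a square, by (s1), (s2) and convexity. Otherwise it is an edge or a vertex. In each case $s$ and $t$ commute on it. So we have a right action of $W$ on the vertices of $Y$. It satisfies
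\begin{equation}\label{equivariance}
h(y \cdot w) = (hy) \cdot \bar h(w) \quad \text{and} \quad o \cdot c(h) = ho \qquad (h \in H,\ w \in W),
\end{equation}
the second equality holding because $o$ and $ho$ are joined by a path in $Y$.

Let $\Omega$ be the set of pairs $(y,f)$ with $y$ a vertex of $Y$ and $f \in F$. Put
\[
h(y,f) = (hy, \bar h f), \qquad (y,f)g = \big(y \cdot f(c(g)),\, f \bar g\big).
\]
The second formula is a right action of $G$ by (\ref{cocycle}), and it commutes with the first by (\ref{equivariance}). The group $H$ acts freely because $G_1$ does, and it has finitely many orbits by cocompactness. Finally $(o,1)h = (ho, \bar h) = h(o,1)$ for $h \in H$. Now apply Lemma \ref{biset}.
\end{proof}

\section{Relatively hyperbolic groups}

In this section $G$ is a finitely generated group with word metric $d_G$, hyperbolic relative to virtually abelian subgroups $P_1,\dots,P_r$. The $P_i$ are finitely generated, and we may assume that they are infinite. Their conjugates are the \emph{maximal parabolic} subgroups, and distinct maximal parabolic subgroups have finite intersection. A subgroup $H$ is \emph{full} if $H \cap P$ is finite or of finite index in $P$ for every maximal parabolic $P$.

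\subsection{Some auxiliary statements}
Let $\PP$ be the disjoint union of the coset spaces $G/P_i$. For $C \in \PP$, let $\pi_C \colon G \to C$ be a nearest point projection. Let $\hat d$ be the word metric obtained by adding all elements of the $P_i$ to the generating set. We need four standard facts. For (r1), (r2) and (r4) see Sisto \cite{Sisto}, and for (r3) see Dru\c{t}u and Sapir \cite[Theorem 1.12]{DS}.
\begin{itemize}
\item[(r1)] For every $\kappa$ there is $R$ such that, if $d_G(\pi_C(g),\pi_C(h)) \geq R$, then every $(\kappa,\kappa)$-quasigeodesic from $g$ to $h$ passes within distance $R$ of $\pi_C(g)$.
\item[(r2)] The maps $\pi_C$ are uniformly coarsely Lipschitz, and the sets $\pi_C(C')$ with $C' \neq C$ have uniformly bounded diameter.
\item[(r3)] The metric $\hat d$ is hyperbolic. A $(\kappa,\kappa)$-quasigeodesic for $d_G$ lies within $\hat d$-Hausdorff distance bounded in terms of $\kappa$ from any $\hat d$-geodesic with the same endpoints.
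\item[(r4)] For every $B$ there is $B'$ such that, if $\hat d(g,h) \leq B$ and $d_G(\pi_C(g),\pi_C(h)) \leq B$ for all $C \in \PP$, then $d_G(g,h) \leq B'$.
\end{itemize}

We also use the following four theorems. The first follows from \cite[Theorems 1.4, 1.5 and 9.1]{Hruska}, since all subgroups of the $P_i$ are finitely generated and undistorted.

\begin{thrm}[Hruska]\label{hruska}
A subgroup $H \leq G$ is relatively quasiconvex if and only if it is finitely generated and undistorted. In that case, the maximal parabolic subgroups $P$ with $H \cap P$ infinite form finitely many $H$-conjugacy classes.
\end{thrm}

\begin{thrm}[Mart\'inez-Pedroza {\cite[Theorem 1.1]{MP}}]\label{combination}
Let $H \leq G$ be relatively quasiconvex and let $P$ be maximal parabolic. There is a finite set $\Phi \subseteq P \setminus H$ with the following property. If $H \cap P \leq P' \leq P$ and $P' \cap \Phi = \emptyset$, then $H_1 = \langle H,P' \rangle$ is relatively quasiconvex and naturally isomorphic to $H \ast_{H \cap P} P'$. Moreover, every infinite parabolic subgroup of $H_1$ is conjugate in $H_1$ into $H$ or into $P'$.
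\end{thrm}

\begin{thrm}[Sageev and Wise {\cite[Theorem 1.1]{SW}}]\label{cores}
Suppose that $G$ acts geometrically on a CAT(0) cube complex $X$, and let $H \leq G$ be full and relatively quasiconvex. Then every finite subset of $X$ lies in a convex subcomplex on which $H$ acts cocompactly.
\end{thrm}

\begin{thrm}[Agol \cite{Agol} for $r=0$, Reyes \cite{Reyes} in general]\label{special}
Every geometric action of $G$ on a CAT(0) cube complex is virtually special.
\end{thrm}

\subsection{The cubulated case}
In the torsion-free setting the next lemma is a step in \cite{CDW}.

\begin{lemma}\label{full}
Every relatively quasiconvex subgroup $H \leq G$ is a retract of a full relatively quasiconvex subgroup.
\end{lemma}
\begin{proof}
Call a maximal parabolic subgroup $P$ \emph{bad for $H$} if $H \cap P$ is infinite and of infinite index in $P$. We use induction on the number of $H$-conjugacy classes of bad subgroups, which is finite by Theorem \ref{hruska}. If there are none, then $H$ is full.

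Let $P$ be bad and let $\Phi$ be given by Theorem \ref{combination}. By Lemma \ref{abelian} there is a finite index subgroup $P' = \Lambda \rtimes (H \cap P)$ of $P$ which misses $\Phi$. Then $H_1 = \langle H,P' \rangle \cong H \star_{H \cap P} \Lambda$ is relatively quasiconvex and retracts onto $H$. Note that $P$ is not bad for $H_1$.

Let $Q$ be bad for $H_1$. After conjugating in $H_1$, we may assume that $H_1 \cap Q$ lies in $H$ or in $P'$. The second case would force $Q = P$. So $H_1 \cap Q = H \cap Q$, and $Q$ is bad for $H$ and not $H$-conjugate to $P$. Hence $H_1$ has fewer classes of bad subgroups than $H$, and the induction hypothesis applies to $H_1$.
\end{proof}

\begin{cor}\label{cubulated_case}
If $G$ is cubulated, then every finitely generated undistorted subgroup $H \leq G$ is a virtual retract.
\end{cor}
\begin{proof}
By Theorem \ref{hruska} and Lemma \ref{full}, $H$ is a retract of a full relatively quasiconvex subgroup $H^*$. By Theorems \ref{cores}, \ref{special} and \ref{convex}, $H^*$ is a virtual retract of $G$. Now use Lemma \ref{basic}(ii).
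\end{proof}

\section{Cubulating special amalgams}

In this section we prove Theorem \ref{main_cubulation}. Let $G \in \X$, with $P_i$, $\PP$, $\pi_C$ and $\hat d$ as in the previous section. We first let $G$ act on a product of cube complexes. Inside the product we find a median subgraph made of a cocompact part and one convex piece for each $C \in \PP$. We then enlarge each $P_i$ so that it acts cocompactly on its piece. Throughout, a \emph{uniform} bound is one that does not depend on the points, cosets or factors involved.

\subsection{A product of cube complexes}
Choose a normal subgroup $G_0$ of finite index in $G$ that acts geometrically on a CAT(0) cube complex $X$, and put $F = G/G_0$. The wreath product $E = G_0 \wr F$ acts geometrically on
\[
Z = \prod_{t \in F} X_t,
\]
where each $X_t$ is a copy of $X$. We write $z_t$ for the coordinates of $z \in Z$. A choice of coset representatives gives the Kaloujnine--Krasner embedding, by which we regard $G$ as a subgroup of $E$. Then $G_0$ lies in the base group, and its projection to each coordinate is an automorphism of $G_0$. So $G$ permutes the factors $X_t$, and $G_0$ acts geometrically on each of them.

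Fix a vertex $o \in Z$. The map $\phi_t \colon G \to X_t$ given by $\phi_t(g) = (go)_t$ is $G_0$-equivariant, and hence a quasi-isometry. Let $\psi_t$ be a quasi-inverse. Choose $\kappa$ so that every $\psi_t$ takes geodesics to $(\kappa,\kappa)$-quasigeodesics, and let $R$ be given by (r1). Choose $R_0$ so that
\[
d_G(\psi_t(x),C) \leq R \quad \Longrightarrow \quad d(x,\phi_t(C)) \leq R_0
\]
for all $t$, all $x \in X_t$ and all $C \in \PP$. Let $Y_{C,t}$ be the convex hull of the $R_0$-neighbourhood of $\phi_t(C)$, let $\gamma_{C,t} \colon X_t \to Y_{C,t}$ be the gate map, and put
\[
\Pi_C = \prod_{t \in F} Y_{C,t}.
\]
This is a convex subcomplex of $Z$ containing $Co$, and $g\Pi_C = \Pi_{gC}$ for $g \in G$.

The stabiliser of $C$ in $G_0$ is a maximal parabolic subgroup of $G_0$, and it has finitely many orbits in $C$. By Theorem \ref{cores}, applied to $G_0$ and $X_t$, it acts cocompactly on $Y_{C,t}$. There are finitely many $G_0$-orbits of pairs $(C,t)$, so $\psi_t(Y_{C,t})$ lies in a uniformly bounded neighbourhood of $C$.

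\begin{lemma}\label{gates}
There is a constant $D$ such that the following hold for all $C$ and $t$:
\begin{enumerate}
\item[(i)] $d_G\big(\psi_t\gamma_{C,t}(x),\, \pi_C\psi_t(x)\big) \leq D$ for all $x \in X_t$;
\item[(ii)] if $x,y \in X_t$ lie in a halfspace disjoint from $Y_{C,t}$, then $d_G\big(\pi_C\psi_t(x),\pi_C\psi_t(y)\big) \leq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (r1) and the choice of $R_0$, if $\pi_C\psi_t(x)$ and $\pi_C\psi_t(y)$ are at least $R$ apart, then every geodesic from $x$ to $y$ contains a vertex $v \in Y_{C,t}$ with $d_G(\psi_t(v),\pi_C\psi_t(x)) \leq R$. This gives (ii), since halfspaces are convex.

For (i), take $y = \gamma_{C,t}(x)$. The point $\psi_t(y)$ is uniformly close to $C$, and hence to $\pi_C\psi_t(y)$. So we are done if the two projections are less than $R$ apart. Otherwise there is a vertex $v$ as above. It equals $y$, because $y$ is the nearest point of $Y_{C,t}$ to $x$, and again we are done.
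\end{proof}

\subsection{A median subgraph}
For $z \in Z$ write $z^t = \psi_t(z_t) \in G$, and put
\[
\delta(z) = \diam_{d_G}\{z^t \mid t \in F\}, \quad
\hat\delta(z) = \diam_{\hat d}\{z^t \mid t \in F\}, \quad
\delta_C(z) = \diam_{d_G}\{\pi_C(z^t) \mid t \in F\}.
\]
Since $\psi_t$ is a quasi-inverse of $\phi_t$, a bound on $\delta(z)$ gives a bound on $d(z,Go)$, and conversely. For $a \geq 0$ let
\[
S(a) = \{z \in Z \mid d(z,Go) \leq a\} \cup \bigcup_{C \in \PP} \Pi_C.
\]

\begin{lemma}\label{key}
For every $a$ there is $a'$ such that $J(S(a)) \subseteq S(a')$.
\end{lemma}
\begin{proof}
In this proof uniform bounds may depend on $a$. First we show that there is $b$ such that every $z \in S(a)$ satisfies
\begin{equation}\label{defects}
\hat\delta(z) \leq b, \qquad \text{and} \qquad \delta_C(z) \leq b \ \text{ whenever } z \notin \Pi_C.
\end{equation}
If $d(z,Go) \leq a$, this holds because $\delta(z)$ is bounded, $\hat d \leq d_G$, and the maps $\pi_C$ are uniformly coarsely Lipschitz. If $z \in \Pi_{C'}$, then all the $z^t$ are uniformly close to $C'$. The coset $C'$ has $\hat d$-diameter one, and by (r2) its projections to the cosets $C \neq C'$ are uniformly bounded. This proves (\ref{defects}).

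Let $x,y,z \in S(a)$ and $w = m(x,y,z)$, so that $w_t = m(x_t,y_t,z_t)$ for all $t$. Assume that $w$ lies in no $\Pi_C$. We have to bound $\delta(w)$, and by (r4) it suffices to bound $\hat\delta(w)$ and all the $\delta_C(w)$ uniformly.

By (m1) and (r3), the point $w^t$ is uniformly $\hat d$-close to all three sides of a $\hat d$-geodesic triangle with vertices $x^t,y^t,z^t$. By (\ref{defects}) these vertices move by at most $b$ as $t$ varies. In a hyperbolic space the centre of a triangle depends coarsely only on its vertices, so $\hat\delta(w)$ is uniformly bounded.

Now fix $C$. As $w \notin \Pi_C$, there is $u \in F$ with $w_u \notin Y_{C,u}$. By (m2), some halfspace of $X_u$ contains $w_u$ and misses $Y_{C,u}$. By (m1) it contains two of $x_u,y_u,z_u$, say $x_u$ and $y_u$. In particular $x,y \notin \Pi_C$. It follows from (\ref{defects}) and Lemma \ref{gates}(ii) that the set
\[
\{\pi_C(x^t),\ \pi_C(y^t) \mid t \in F\}
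\]
has diameter at most $2b + D$. By Lemma \ref{gates}(i), the gates $\gamma_{C,t}(x_t)$ and $\gamma_{C,t}(y_t)$ are uniformly close for each $t$. By (m1) and (m3), the gate $\gamma_{C,t}(w_t)$ lies on a geodesic between them. A second application of Lemma \ref{gates}(i) shows that $\pi_C(w^t)$ is uniformly close to $\pi_C(x^t)$ for each $t$. Since $\delta_C(x) \leq b$, this bounds $\delta_C(w)$ uniformly.
\end{proof}

\begin{lemma}\label{core}
There are $G$-invariant sets $K \subseteq M \subseteq Z$ and a constant $e$ such that:
\begin{enumerate}
\item[(i)] $M$ spans a CAT(0) cube complex containing each $\Pi_C$ as a convex subcomplex;
\item[(ii)] $K$ consists of finitely many $G$-orbits;
\item[(iii)] each $x \in M \setminus K$ lies in $\Pi_C$ for exactly one $C \in \PP$, and all neighbours of $x$ in $M$ lie in this $\Pi_C$;
\item[(iv)] $K \cap \Pi_C$ lies in the $e$-neighbourhood of $Co$ for every $C \in \PP$.
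\end{enumerate}
\end{lemma}
\begin{proof}
Since $G$ is finitely generated and each $\Pi_C$ is connected and meets $Go$, the set $S(a)$ is connected for some $a$. Let $\Delta$ bound the vertex degrees of $Z$, and put $M = J^{\Delta}(S(a))$. This set is $G$-invariant, and (i) follows from Lemma \ref{closure} and (m4). Applying Lemma \ref{key} $\Delta$ times gives $M \subseteq S(a_1)$ for some $a_1$.

Suppose that $z$ is within distance one of both $\Pi_C$ and $\Pi_{C'}$, where $C \neq C'$. Then each $z^t$ is uniformly close to both $C$ and $C'$. By (r2) it is uniformly close to the set $\pi_C(C')$, which is uniformly bounded. Hence $d(z,Go) \leq a_2$ for a uniform constant $a_2$. Put
\[
K = \{z \in M \mid d(z,Go) \leq a_1 + a_2 + 1\}.
\]
Then (ii) holds because $Z$ is locally finite. A vertex $x \in M \setminus K$ and each of its neighbours in $M$ lie outside the $a_1$-neighbourhood of $Go$, so each of them lies in one of the $\Pi_C$. By the choice of $a_2$, only one index $C$ occurs, which proves (iii). Finally, if $z \in \Pi_C$ is within a bounded distance of $go$, then $g$ is within a bounded distance of $z^t$ and hence of $C$. This proves (iv).
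\end{proof}

\subsection{Proof of Theorem \ref{main_cubulation}}
Write $\Pi_i$ for $\Pi_{P_i}$, and let $\widehat P_i$ be its stabiliser in $E$. This group contains $P_i$ and acts properly on $\Pi_i$. It also contains a direct product of $|F|$ copies of $P_i \cap G_0$, one acting on each factor, and this product acts cocompactly on $\Pi_i$. So $\widehat P_i$ is finitely generated and virtually abelian, and it acts geometrically on $\Pi_i$.

By Lemma \ref{abelian}, there is a finite index subgroup $P_i^* = \Lambda_i \rtimes P_i$ of $\widehat P_i$ in which every element outside $P_i$ moves $o$ by more than $2e$. We claim that
\begin{equation}\label{deep}
p(K \cap \Pi_i) \cap (K \cap \Pi_i) = \emptyset \qquad \text{for all } p \in P_i^* \setminus P_i.
\end{equation}
Otherwise Lemma \ref{core}(iv) would give $q,q' \in P_i$ with $d(pqo,q'o) \leq 2e$. This is impossible, because $q'^{-1}pq \in P_i^* \setminus P_i$.

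Define
\[
G^* = \big( \cdots (G \star_{P_1} \Lambda_1) \cdots \big) \star_{P_r} \Lambda_r.
\]
The canonical retractions show that $G$ is a retract of $G^*$. Dahmani's combination theorem \cite[Theorem 0.1(2)]{Dahmani} says that if a relatively hyperbolic group is amalgamated with a finitely generated group $A$ along one of its peripheral subgroups, then the result is relatively hyperbolic, with $A$ replacing that subgroup. Hence $G^*$ is hyperbolic relative to $P_1^*,\dots,P_r^*$. It remains to cubulate $G^*$.

The group $G^*$ is the fundamental group of a star of groups with centre $G$, leaves $P_i^*$ and edge groups $P_i$. Its Bass--Serre tree $\T$ has \emph{central} vertices $gG$, \emph{peripheral} vertices $gP_i^*$, and edges $gP_i$, where $g \in G^*$. Assign to the central vertices the copies $gM$ of $M$ that make up $G^* \times_G M$. Assign to the peripheral vertices the copies $g\Pi_i$ of $\Pi_i$ that make up $G^* \times_{P_i^*} \Pi_i$. For each edge $gP_i$, identify the space of $gP_i^*$ with the subcomplex $g\Pi_i$ of $gM$. This is well defined, since both actions of $P_i$ on $\Pi_i$ come from $E$. Let $M^*$ be the resulting cube complex, on which $G^*$ acts.

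All the gluings are along convex subcomplexes. So the part of $M^*$ corresponding to a finite subtree of $\T$ is CAT(0), by repeated use of \cite[Theorem II.11.1]{BH}. An increasing union of simply connected cube complexes with flag links is again simply connected with flag links, so $M^*$ is CAT(0). There are finitely many $G^*$-orbits of vertices, by Lemma \ref{core}(ii) and (iii) and because $P_i^*$ acts cocompactly on $\Pi_i$.

We finish by showing that every vertex $x$ of $M^*$ has finite degree and finite stabiliser. The vertices of $\T$ whose spaces contain $x$ span a subtree $\T_x$. Call $gK$ the \emph{core} of $gM$. By Lemma \ref{core}(iii), if $v \in \T_x$ is central and $x$ is not in the core of its space, then $v$ is a leaf of $\T_x$. In that case all edges at $x$ in the space of $v$ lie in the space of the neighbour of $v$ in $\T_x$. There are two cases to consider.

Case 1: $x$ lies in a core $gK$. By (\ref{deep}), $x$ does not lie in the core of any central vertex at distance two from $gG$. Those of these vertices that belong to $\T_x$ are therefore leaves, and $\T_x$ extends no further. It follows that all edges at $x$ lie in $gM$, so there are finitely many of them. It also follows that $gG$ is the only central vertex whose core contains $x$. Hence the stabiliser of $x$ lies in $gGg^{-1}$, which acts properly on $gM$.

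Case 2: $x$ lies in no core. Then every central vertex of $\T_x$ is a leaf, so $\T_x$ has exactly one peripheral vertex $gP_i^*$. All edges at $x$ lie in $g\Pi_i$. The stabiliser of $x$ lies in $gP_i^*g^{-1}$, which acts properly on $g\Pi_i$.

In both cases the degree and the stabiliser of $x$ are finite. Thus $G^*$ acts geometrically on $M^*$. \qed

\section{Virtual retractions and property (LR)}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) implies (ii) by Lemma \ref{basic}(iii), and (ii) is equivalent to (iii) by Theorem \ref{hruska}. Assume (ii), and let $G^*$ be given by Theorem \ref{main_cubulation}. Being a retract, $G$ is undistorted in $G^*$, and hence so is $H$. By Corollary \ref{cubulated_case}, $H$ is a virtual retract of $G^*$. By Lemma \ref{basic}(i), it is a virtual retract of $G$.
\end{proof}

\begin{lemma}\label{supergroups}
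The class $\X$ is closed under taking finite index supergroups.
\end{lemma}
\begin{proof}
Let $G \in \X$ have finite index in $\widetilde G$. Then $\widetilde G$ is virtually cubulated and quasi-isometric to $G$. By a theorem of Dru\c{t}u \cite[Theorem 1.2]{Drutu}, it is hyperbolic relative to subgroups each of which embeds quasi-isometrically in a peripheral subgroup of $G$. These subgroups have polynomial growth, so they are virtually nilpotent by Gromov's theorem. A virtually nilpotent subgroup of a CAT(0) group is virtually abelian \cite[Theorem II.7.8]{BH}, so $\widetilde G \in \X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_LR}]
Let $G \in \X$ have (LR), let $\widetilde G$ be a finite index supergroup, and let $H \leq \widetilde G$ be finitely generated. Then $H \cap G$ is finitely generated, so it is a virtual retract of $G$ and hence undistorted. It has finite index in $H$, so $H$ is undistorted in $\widetilde G$. By Lemma \ref{supergroups} and Theorem \ref{main}, $H$ is a virtual retract of $\widetilde G$.

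Virtually cubulated hyperbolic groups belong to $\X$ by definition. Limit groups are hyperbolic relative to abelian subgroups \cite{Alibegovic, Dahmani} and virtually compact special \cite[Chapter 18]{Wise}, so they also belong to $\X$. They have (LR) by \cite{Wilton}, and Conjecture B follows.
\end{proof}

\subsection{Some corollaries}
In a hyperbolic group, the finitely generated undistorted subgroups are the quasiconvex ones. Theorem \ref{main} therefore specialises as follows.

\begin{cor}\label{hyperbolic}
Every quasiconvex subgroup of a virtually cubulated hyperbolic group is a virtual retract. Such a group has \textup{(LR)} if and only if it is locally quasiconvex.
\end{cor}

Recall that $H \leq G$ is \emph{conjugacy distinguished} if the union of its conjugates is closed in the profinite topology of $G$.

\begin{cor}\label{onerelator}
Every finitely generated one-relator group with torsion has \textup{(LR)}, and all of its finitely generated subgroups are conjugacy distinguished.
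\end{cor}
\begin{proof}
Such a group is hyperbolic and virtually compact special \cite[Corollary 19.2]{Wise}, and it is locally quasiconvex \cite{Linton}. So it has (LR) by Corollary \ref{hyperbolic}. It is hereditarily conjugacy separable by \cite[Theorem 1.1]{MZ}. Ribes and Zalesskii \cite{RZ} proved that in a hereditarily conjugacy separable group with (LR) every finitely generated subgroup is conjugacy distinguished.
\end{proof}

\begin{cor}
Let $G$ be a lattice in $\Isom(\mathbb{H}^3)$, possibly with torsion; for example, a Bianchi group. Then the virtual retracts of $G$ are exactly its geometrically finite subgroups.
\end{cor}
\begin{proof}
The group $G$ is hyperbolic relative to its cusp subgroups, which are virtually abelian. It is virtually compact special by \cite{Agol} and \cite[Chapter 17]{Wise}. Its relatively quasiconvex subgroups are the geometrically finite ones \cite{Hruska}, so Theorem \ref{main} applies.
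\end{proof}

\end{document}
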